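# Every eigenvalue of a higher order anharmonic oscillator has exactly one critical point

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that, for all integers $k,j\ge1$, the $j$-th eigenvalue of $-\frac{d^2}{dt^2}+\big(\frac{t^{k+1}}{k+1}-\alpha\big)^2$ in $L^2(\mathbb R)$ has exactly one critical point as a function of $\alpha$, and that this point is a nondegenerate global minimum. This strengthens the ground state theorem of Fournais and Persson Sundqvist and extends it to the whole spectrum. The case $k=1$ proves a conjecture of Helffer and Léautaud. The same conclusion holds when the magnetic field $t^k$ is replaced by any even or odd field that is nonnegative, nondecreasing and nonconstant on $(0,\infty)$.

## 1. Introduction

For an integer $k\geq1$, let $\lambda^{(k)}_1(\alpha)<\lambda^{(k)}_2(\alpha)<\cdots$ be the eigenvalues of
$$
\mathfrak Q^{(k)}(\alpha)=-\frac{d^2}{dt^2}+\Big(\frac{t^{k+1}}{k+1}-\alpha\Big)^2\quad\text{in }L^2(\mathbb R),\qquad \alpha\in\mathbb R .
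$$
They are the band functions of the planar magnetic Laplacian with field $t^k$.

### Previous results

- For $k=1$, Montgomery [Mo] observed numerically that $\lambda_1^{(1)}$ has a unique global minimum. After work of Pan and Kwek [PK], Helffer [He] proved its uniqueness and nondegeneracy.
- Helffer and Persson [HP] proved that $\lambda_1^{(k)}$ has a unique, nondegenerate global minimum for all odd $k$ and for large even $k$. Fournais and Persson Sundqvist [FPS] proved this for all even $k$. These theorems do not exclude other critical points and do not concern $j\ge2$.
- For $k=1$, Helffer and Léautaud [HL] proved that $\lambda_j^{(1)}$ has a unique critical point, a nondegenerate minimum, for $j=1$ and for all sufficiently large $j$. They gave a numerically assisted proof for $j=2$, and conjectured the statement for every $j$ [HL, Conjecture 1.6].

To our knowledge these are the best previous results.

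### New results

**Theorem 1.** *For all integers $k\ge1$ and $j\ge1$, the function $\lambda_j^{(k)}$ has exactly one critical point. It is the global minimum, and the second derivative there is positive. The critical point is $0$ if $k$ is even and is positive if $k$ is odd.*

We prove this in a setting with no homogeneity. Let $I=\mathbb R$ or $I=(0,\infty)$, let $b:I\to[0,\infty)$, and put
$$
a(t)=\int_0^t b(r)\,dr,\qquad H(\alpha)=-\frac{d^2}{dt^2}+(a(t)-\alpha)^2\quad\text{in }L^2(I).
$$
On the half-line we impose $u'(0)=\gamma u(0)$ with a fixed $\gamma\in[0,\infty]$, where $\gamma=\infty$ means $u(0)=0$. Let $\lambda_j(\alpha)$ be the $j$-th eigenvalue of $H(\alpha)$.

**Theorem 2.** *Assume one of the following.*

- **(A)** *$I=\mathbb R$, and $b$ is even, and nondecreasing and nonconstant on $(0,\infty)$.*
- **(B)** *$I=(0,\infty)$, and $b$ is nondecreasing and nonconstant.*
- **(C)** *$I=\mathbb R$, $b$ is convex, and $b(t)\to\infty$ as $|t|\to\infty$.*

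*Then every $\lambda_j$ has exactly one critical point $\alpha_j$. Moreover $\lambda_j''(\alpha_j)>0$, and $(\alpha-\alpha_j)\lambda_j'(\alpha)>0$ for $\alpha\neq\alpha_j$. In case (A), $\alpha_j=0$. In case (B), $\alpha_j>0$.*

Theorem 1 for even $k$ is case (A) with $b=t^k$. For odd $k$ the potential is even, so $\lambda^{(k)}_{2n-1}$ and $\lambda^{(k)}_{2n}$ are the $n$-th Neumann and Dirichlet eigenvalues on $(0,\infty)$, and case (B) applies. In the same way, Theorem 2 covers the fields $|t|^k$ and $\operatorname{sgn}(t)|t|^k$ on $\mathbb R$ for every real $k>0$.

Cases (A) and (B) require no continuity or growth condition, and case (C) requires no symmetry. The assumption that $b$ is nonconstant cannot be dropped. For $b\equiv1$, the eigenvalues on the line are constant, and the Dirichlet eigenvalues on the half-line have no critical point.

The proofs in [HP, FPS] bound $\lambda_1''$ by means of a spectral gap. We use instead an exact formula for $\lambda_j''$ at a critical point (Proposition 5), in which only one term lacks an evident sign. For convex fields that term is treated in Section 4, which completes the proof of Theorem 1. Sections 5 and 6 treat cases (B) and (A) in general. No numerical computation is used.

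## 2. Preliminaries

In case (C) we translate $t$, which only shifts $\alpha$, so that $b$ is minimal at $0$. In all cases $b$ is then nondecreasing and nonconstant on $(0,\infty)$. If $I=\mathbb R$, it is also nonincreasing and nonconstant on $(-\infty,0)$.

After changing $b$ at countably many points, we may assume that it is right-continuous, and continuous at $0$. We write $db$ for its Stieltjes measure. For locally Lipschitz $f$ we have $d(bf)=bf'\,dt+f\,db$. Derivatives of locally Lipschitz functions are understood almost everywhere.

Since $|a(t)|\to\infty$ as $|t|\to\infty$, the operator $H(\alpha)$ has compact resolvent. Its eigenvalues are simple. We have $H(\alpha)=H(0)-2\alpha a+\alpha^2$ and $\|af\|^2\le\langle f,H(0)f\rangle$, so $H(\alpha)$ is an analytic family of type (A) in the sense of Kato [Ka, Ch. VII].

Fix $j$ and write $\lambda=\lambda_j$. Let $u$ be a real normalized eigenfunction depending analytically on $\alpha$. Then $v=\partial_\alpha u$ belongs to the operator domain. Put
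$$
W=a-\alpha,\qquad q=W^2-\lambda .
$$
Then $u''=qu$, the zeros of $u$ are isolated, and $u,u',Wu,v,v',Wv\in L^2(I)$. The Feynman–Hellmann formula and its derivative read
$$
\lambda'=-2\int_I Wu^2\,dt,\qquad \tfrac12\lambda''=\int_I(u^2-2Wuv)\,dt. \tag{1}
$$

If $\alpha>0$, let $t_0>0$ be the zero of $W$. It is unique because $a$ is convex on $[0,\infty)$ and $a(0)=0$. We have $W<0$ to the left of $t_0$ and $W>0$ to the right.

Define
$$
G(t)=2\int_t^\infty Wu^2\,dr,\qquad E=u'^2-qu^2 .
$$
Then
$$
G'=-2Wu^2,\qquad E'=bG'. \tag{2}
$$
The function $E$ is integrable, and it is monotone near each infinite end of $I$. Hence it tends to $0$ at each such end. In particular $E(t)=2\int_t^\infty bWu^2\,dr$, and the integral converges absolutely. Writing $b(r)=b(t)+db((t,r])$ and using Fubini's theorem, we get
$$
E(t)=b(t)G(t)+\int_{(t,\infty)}G\,db\qquad(t\ge0). \tag{3}
$$
At $t=0$ this is a form of the integration by parts used in [PK] and [HP, Lemma 2.4].

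**Lemma 3.** *The function $\lambda$ has a critical point. In case (A), $0$ is a critical point. In case (B), all critical points are positive.*

*Proof.* In case (A), the reflection $t\mapsto-t$ shows that $\lambda$ is even.

In case (C), we use the standard commutator bound
$$
\int b|f|^2=-2\operatorname{Re}\int Wf'\bar f\le\|f'\|^2+\|Wf\|^2,\qquad f\in C_c^\infty(\mathbb R).
$$
It gives $\lambda(\alpha)\ge\frac12\inf_t(b+W^2)$, which tends to $\infty$ as $|\alpha|\to\infty$. So $\lambda$ has a minimum.

In case (B), (1) gives $\lambda'<0$ for $\alpha\le0$. Suppose that $\lambda'<0$ everywhere, and let $\alpha>0$. Then $\lambda(\alpha)<\lambda(0)$ and $G(0)=-\lambda'(\alpha)>0$. Since $G$ increases on $[0,t_0]$ and then decreases to $0$, it is positive.

Fix $0<t_1<t_2$ with $\mu=b(t_2)-b(t_1)>0$. For large $\alpha$ we have $W<0$ and $q>0$ on $[0,t_2]$. As $\gamma\in[0,\infty]$, we may assume $u(0)\ge0$ and $u'(0)\ge0$. Then $u$ is positive and convex on $(0,t_2]$, so $u(t)\ge u'(0)t$ there. By (3),
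$$
u'(0)^2\ge E(0)\ge\mu\,G(t_1)>\tfrac23\,\mu\,t_1^3\,(\alpha-a(t_1))\,u'(0)^2 .
$$
This is impossible for large $\alpha$. ∎

If $\lambda''>0$ at every critical point, then $\lambda'$ has at most one zero, and it changes sign there from negative to positive. By Lemma 3, it therefore suffices to prove that $\lambda''>0$ at every critical point.

**From now on, $\alpha$ is a critical point of $\lambda$.**

## 3. The second derivative at a critical point

By (1), $G$ now vanishes at both ends of $I$. On the line, replacing $(b(t),\alpha,u(t))$ by $(b(-t),-\alpha,u(-t))$ therefore replaces $G(t),E(t)$ by $G(-t),E(-t)$. We call this *reflection*.

**Lemma 4.** *On $I$ we have $G>0$, $E>0$ and $bG\le E$. Moreover $E(0)>b(0)G(0)$.*

*Proof.* If $W(t)\ge0$, then $G(t)>0$ by definition. If $W(t)<0$, then $G(t)=-2\int_{\inf I}^tWu^2\,dr>0$.

For $t\ge0$, (3) now gives $E(t)\ge b(t)G(t)$. The inequality is strict unless $b$ is constant on $[t,\infty)$. In that case $t>0$ and $b(t)>0$, so again $E(t)>0$. For $t<0$, use reflection. ∎

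We may therefore define
$$
\varphi=\frac GE,\qquad w=1-b\varphi .
$$
The function $\varphi$ is positive on $I$ and locally Lipschitz on $\bar I$, including at the zeros of $u$. On the half-line, $\varphi(0)=0$. By Lemma 4 and (2),
$$
0\le w\le1,\qquad w(0)>0,\qquad E\varphi'=wG'=-2wWu^2. \tag{4}
$$
Since $\varphi\le1/b$ for large $|t|$, the function $\varphi$ is bounded. If $\alpha>0$, it is nondecreasing to the left of $t_0$ and nonincreasing to the right, so
$$
\varphi(t_0)=\max\varphi. \tag{5}
$$

**Proposition 5.** *At a critical point,*
$$
\frac12\lambda''(\alpha)=\int_I w^2u^2\,dt+\int_I E\varphi'^2\,dt+\int_I W\varphi^2u^2\,db. \tag{6}
$$
*All three integrals converge absolutely, and the first is strictly positive.*

*Proof.* Differentiating $u''=qu$ in $\alpha$ and using $\lambda'=0$ gives $v''=qv-2Wu$. Hence $(uv'-u'v)'=G'$. Since $uv'-u'v$ is integrable and $G(+\infty)=0$, it follows that $G=uv'-u'v$.

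Put $P=u'v'-quv$. Direct computation gives
$$
uP=Ev+Gu'=E\,(v+\varphi u'),\qquad P'=-2Wu\,(u'+bv).
$$
Using (4) and $w+b\varphi=1$, we obtain
$$
\begin{aligned}
(\varphi P)'&=-2wWu\,(v+\varphi u')-2\varphi Wu\,(u'+bv)\\
&=-2Wuv-2(1+w)\varphi Wuu'.
\end{aligned}\tag{7}
$$

Next, $(1+w)\varphi=2\varphi-b\varphi^2$ has differential $2w\varphi'\,dt-\varphi^2\,db$. Also $W'=b$ and $b(1+w)\varphi=1-w^2$. Using (4) again,
$$
d\big[(1+w)\varphi Wu^2\big]=\big[-E\varphi'^2+(1-w^2)u^2+2(1+w)\varphi Wuu'\big]dt-W\varphi^2u^2\,db. \tag{8}
$$
Let $Z=\varphi\,[P+(1+w)Wu^2]$. Adding (7) and (8) gives
$$
(u^2-2Wuv)\,dt=dZ+(w^2u^2+E\varphi'^2)\,dt+W\varphi^2u^2\,db. \tag{9}
$$

Since $\varphi$ and $w$ are bounded, $Z\in L^1(I)$. Thus $Z$ tends to $0$ along some sequence going to each infinite end of $I$. On the half-line, $Z(0)=0$ because $\varphi(0)=0$. Integrate (9) between these points and pass to the limit. The measure $W\,db$ is nonnegative outside a compact set, so monotone convergence and (1) give (6), with all three integrals finite.

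The first integral is positive because $w(0)>0$ and $w$ is continuous at $0$. ∎

## 4. Convex fields and the proof of Theorem 1

**Proposition 6.** *If $b$ is convex on $I$, the last integral in (6) is nonnegative. Hence $\lambda''(\alpha)>0$.*

*Proof.* By reflection on the line, and by Lemma 3 on the half-line, we may assume $\alpha\ge0$. We have $db=b'\,dt$, where $b'$ is the right derivative. On the line, $Wb'\ge0$ for $t<0$. If $\alpha=0$, the same holds for $t>0$ and we are done. So let $\alpha>0$.

The $C^1$ function $G$ increases strictly on $[0,t_0]$ and decreases strictly to $0$ on $[t_0,\infty)$. For $G(0)<\rho<G(t_0)$, let $0<t_-(\rho)<t_0<t_+(\rho)$ be the two solutions of $G(t)=\rho$. From $E'=bG'$ we get
$$
E(t_\pm(\rho))=E(t_0)-\int_\rho^{G(t_0)}b(t_\pm(\sigma))\,d\sigma .
$$
Since $b(t_+)\ge b(t_-)$, this gives $E(t_+)\le E(t_-)$, and hence $\varphi(t_+)\ge\varphi(t_-)$. By convexity, $b'(t_+)\ge b'(t_-)\ge0$. We drop the nonnegative contribution of those $t>t_0$ for which $G(t)\le G(0)$, and change variables:
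$$
2\int_0^\infty W\varphi^2u^2b'\,dt=-\int_0^\infty b'\varphi^2G'\,dt\ge\int_{G(0)}^{G(t_0)}\Big[(b'\varphi^2)(t_+(\rho))-(b'\varphi^2)(t_-(\rho))\Big]d\rho\ge0 .
$$
This proves the proposition. ∎

Case (C) of Theorem 2 follows. So does **Theorem 1**, since $t^k$ is convex on $(0,\infty)$ for $k\ge1$, and convex on $\mathbb R$ for even $k$.

## 5. Monotone fields on the half-line

Assume (B). Then $\alpha>0$ and $G(0)=0$. We show that the second integral in (6) dominates the negative part of the third.

On $[0,t_0]$ put $g=G'=2(\alpha-a)u^2$. This function is nonnegative and Lipschitz, and $g(t_0)=0$.

**Lemma 7.** *For $0\le\tau\le t_0$,*
$$
J(\tau):=2\int_0^\tau g^2\,dt-g(\tau)G(\tau)\ge0 .
$$

*Proof.* Let $\tau>0$. The zeros of $u$ cut $[0,\tau]$ into finitely many intervals $K=[c,d]$. Put $M_K=\max_Kg$. We claim that
$$
2\int_Kg^2\,dt\ge M_K\int_Kg\,dt\qquad\text{and}\qquad M_K\ge g(\tau). \tag{10}
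$$
Since $G(\tau)=\int_0^\tau g\,dt$, summing over $K$ then proves the lemma.

The first inequality is a standard property of log-concave functions. In the interior of $K$ we have $(\log|u|)''=-E/u^2<0$, and $\alpha-a$ is positive and concave. So $g$ is log-concave there. If $p\in K$ is a maximum point of $g$, then
$$
g\big(\tfrac{t+p}{2}\big)^2\ge M_K\,g(t)\qquad(t\in K).
$$
Integrating over $t\in K$ gives the first inequality in (10).

The second inequality is trivial if $d=\tau$. Otherwise $u(d)=0$, and there is $m\in[c,d)$ with $u'(m)=0$. Indeed, if $u(c)=0$, this is Rolle's theorem. If $u(c)\neq0$, then $c=0$ and $u(0)u'(0)=\gamma u(0)^2\ge0$, while $uu'<0$ just to the left of $d$.

Now $0<E(m)=-q(m)u(m)^2$, so $q(m)<0$. As $q$ is nonincreasing on $[0,t_0]$, it is negative on $[m,t_0]$. On that interval, Sonin's classical function $S=u^2-u'^2/q$ satisfies $S'=q'u'^2/q^2\le0$. Hence
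$$
u(\tau)^2\le S(\tau)\le S(m)=u(m)^2 .
$$
Since $\alpha-a$ is nonincreasing, $g(\tau)\le g(m)\le M_K$. ∎

*Proof of Theorem 2 in case (B).* From $w\varphi=\varphi-b\varphi^2$ we get
$$
d(w\varphi g)=\big[(2w-1)\varphi'g+w\varphi g'\big]dt-\varphi^2g\,db .
$$
We also have $E\varphi'=wg$, $\ 2Wu^2=-g$ and $J'=g^2-Gg'$. Therefore, on $(0,t_0]$,
$$
\begin{aligned}
2E\varphi'^2\,dt+2W\varphi^2u^2\,db&=d(w\varphi g)+(\varphi'g-w\varphi g')\,dt\\
&=d(w\varphi g)+\frac wE\,J'\,dt.
\end{aligned}\tag{11}
$$
The function $w\varphi g$ vanishes at $0$ and at $t_0$.

On $[0,t_0]$ the nonnegative functions $b$, $\varphi$ and $E$ are nondecreasing. So $w/E$ is nonnegative and nonincreasing there. By the second mean value theorem for integrals and Lemma 7, there is $\xi\in[0,t_0]$ such that
$$
\int_0^{t_0}\frac wE\,J'\,dt=\frac{w(0)}{E(0)}\,J(\xi)\ge0 .
$$
By (11), the interval $(0,t_0]$ makes a nonnegative contribution to the sum of the last two integrals in (6). So does $(t_0,\infty)$, where $W>0$. Hence
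$$
\lambda''(\alpha)\ge2\int_0^\infty w^2u^2\,dt>0 .
$$
This proves case (B). ∎

## 6. Even fields on the line

Assume (A). At $\alpha=0$ the measure $W\,db=a\,db$ is nonnegative, so (6) gives $\lambda''(0)>0$. Since $\lambda$ is even, it remains to exclude positive critical points.

Suppose that $\alpha>0$ is critical. We will compare $\varphi$ on the two sides of the well, at points with equal Prüfer angle.

### Step 1. Prüfer angles

Put $u_\pm(t)=u(\pm t)$ and $W_\pm=a\mp\alpha$. Since $a$ is odd, $u_\pm''=(W_\pm^2-\lambda)u_\pm$. Define continuous angles $\theta_\pm$, up to multiples of $\pi$, by $\cot\theta_\pm=-u_\pm'/u_\pm$. With
$$
F(\vartheta,s)=\cos^2\vartheta+(\lambda-s^2)\sin^2\vartheta,
$$
they satisfy
$$
-\theta_\pm'(t)=F\big(\theta_\pm(t),W_\pm(t)\big)=\frac{E(\pm t)}{u_\pm(t)^2+u_\pm'(t)^2}>0. \tag{12}
$$

For large $t$, the function $u_\pm^2$ is strictly convex and integrable, so $u_\pm u_\pm'<0$. Also, $E>0$ gives $\cot^2\theta_\pm>W_\pm^2-\lambda\to\infty$. We may thus normalize the angles by $\theta_\pm(+\infty)=0$.

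The sum $\theta_+(t)+\theta_-(-t)$ is continuous with values in $\pi\mathbb Z$, so it is a constant $\Theta$. Consequently both $\theta_\pm$ are decreasing $C^1$ diffeomorphisms from $\mathbb R$ onto $(0,\Theta)$. Let $x_\pm(\vartheta)$ be their inverses, and set
$$
s_\pm(\vartheta)=W_\pm(x_\pm(\vartheta)),\qquad \vartheta_0=\theta_+(t_0).
$$

### Step 2. Sturm comparison

We claim that
$$
|x_-|<x_+\quad\text{and}\quad 0<s_+\le s_-\qquad\text{on }(0,\vartheta_0). \tag{13}
$$

We use the following form of Sturm's comparison theorem. Let each of $f_1,f_2$ be a translate of $u_+$ or $u_-$. Write $f_i''=q_if_i$, and let $\theta_i$ be the correspondingly translated angle.

*If $q_1\le q_2$ on $[0,\infty)$, then $\theta_1(0)\ge\theta_2(0)$. The inequality is strict if $q_1<q_2$ on $[0,\infty)$.*

To see this, take $R$ so large that both angles lie in $(0,\pi/2)$ on $[R,\infty)$. Choose signs so that $f_1,f_2>0$ there. The Wronskian $f_1'f_2-f_1f_2'$ is nonincreasing and integrable on $[R,\infty)$, hence nonnegative. It is positive if $q_1<q_2$. So $\delta=\theta_1-\theta_2$ satisfies $\delta(R)\ge0$, strictly if $q_1<q_2$. By (12),
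$$
\delta'=(1+q_1)(\sin^2\theta_1-\sin^2\theta_2)+(q_1-q_2)\sin^2\theta_2\le\kappa\,\delta
$$
on $[0,R]$, for some bounded function $\kappa$. Thus $\delta(0)\ge\delta(R)\exp(-\int_0^R\kappa)$, which proves the comparison statement.

Now fix $\vartheta\in(0,\vartheta_0)$, so that $x_+>t_0$ and $s_+>0$. On $[x_+,\infty)$ we have $W_+^2<W_-^2$. Hence $\theta_-(x_+)<\theta_+(x_+)=\vartheta$, that is, $x_-<x_+$.

Next choose $y$ with $W_-(y)=s_+$, that is, $a(y)=a(x_+)-2\alpha$. Since $-\alpha<a(y)<a(x_+)$, we have $-t_0<y<x_+$. For $r\ge0$ it follows that $|y+r|<x_++r$, and so $b(y+r)\le b(x_++r)$. Integrating in $r$ gives
$$
0<W_-(y+r)\le W_+(x_++r)\qquad(r\ge0).
$$
By comparison, $\theta_-(y)\ge\theta_+(x_+)=\vartheta$, that is, $y\le x_-$. Therefore $x_->-t_0>-x_+$ and $s_-\ge W_-(y)=s_+$. This proves (13).

### Step 3. A monotone quantity

On $(0,\vartheta_0]$ define
$$
\Phi_\pm=\varphi(\pm x_\pm),\qquad b_\pm=b(|x_\pm|),\qquad c_\pm=\frac{2s_\pm\sin^2\vartheta}{F(\vartheta,s_\pm)^2},\qquad e=E(x_+).
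$$
By (12), $x_\pm'=-1/F(\vartheta,s_\pm)$, and at the point $\pm x_\pm$ we have $u^2/E=\sin^2\vartheta/F(\vartheta,s_\pm)$. Hence (4) and (2) become
$$
\Phi_\pm'=c_\pm(1-b_\pm\Phi_\pm),\qquad e'=b_+c_+e .
$$
The locally Lipschitz function $\Delta=e\,(\Phi_--\Phi_+)$ therefore satisfies
$$
\Delta'=e\,\Big[(c_--c_+)(1-b_-\Phi_-)+c_+(b_+-b_-)\Phi_-\Big]. \tag{14}
$$

By (12) and (13), $0<F(\vartheta,s_-)\le F(\vartheta,s_+)$. Together with $0<s_+\le s_-$, this gives $c_-\ge c_+>0$ almost everywhere. Also $b_+\ge b_-$ by (13), and $1-b_-\Phi_-\ge0$ almost everywhere by (4). Both terms in (14) are thus nonnegative, and $\Delta$ is nondecreasing.

As $\vartheta\to0$ we have $\Delta\to0$, because $E(+\infty)=0$ and $\varphi$ is bounded. On the other hand, $\Phi_+(\vartheta_0)=\varphi(t_0)=\max\varphi$ by (5), so $\Delta(\vartheta_0)\le0$. Hence $\Delta\equiv0$, and (14) forces
$$
b_+=b_-\qquad\text{almost everywhere on }(0,\vartheta_0). \tag{15}
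$$

### Step 4. The contradiction

Let $\tau>t_0$. By (13) and continuity, $|x_-(\vartheta)|<\tau<x_+(\vartheta)$ for all $\vartheta$ slightly smaller than $\theta_+(\tau)$. Choose such a $\vartheta$ at which (15) holds. Since $b$ is monotone on $[0,\infty)$, it is constant near $\tau$. As $\tau>t_0$ was arbitrary, $b$ equals a constant $b_\infty$ on $\{|t|>t_0\}$.

Both $G$ and $E$ vanish at $\pm\infty$, so (2) gives $\int_{\mathbb R}Wu^2\,dt=\int_{\mathbb R}bWu^2\,dt=0$. Thus
$$
0=\int_{\mathbb R}(b_\infty-b)Wu^2\,dt=\int_{-t_0}^{t_0}(b_\infty-b)Wu^2\,dt .
$$
On $(-t_0,t_0)$ we have $W<0$ and $b_\infty-b\ge0$. Since $b$ is nonconstant, $b_\infty-b>0$ near $0$. The last integral is therefore negative, a contradiction.

So $0$ is the only critical point. This proves case (A) and completes the proof of Theorem 2. ∎
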